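# The Limits of Price Discrimination with Asymmetric Competitors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms with captive bases of different sizes compete for shoppers who compare all prices. Each firm observes a private signal about the consumer. For any number of firms and any captive bases, we characterize the outcomes that arise in equilibrium under some information structure. Beyond feasibility and the absence of profitable uniform price cuts, there are exactly two restrictions: revenue is concave in the inverse price, and no firm earns more than half of the revenue at any discounted price. We use this result to compute the attainable profits, to solve the duopoly in closed form, and to determine exactly when there is a highest equilibrium price distribution.

## 1 Introduction

Sellers can often guess whether a customer is comparing prices. A visit through the seller's own app suggests loyalty, while a referral from a comparison site suggests the opposite. Each seller forms this guess from its own data. Competitors therefore hold different views of the same customer, and none of them is sure what the others believe.

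Regulators and analysts rarely observe these data, so it is useful to know which prices and profits are consistent with *some* data. Answers are available in two cases. When all data are public, the most profitable segmentation of a duopoly is known. When data are private but firms are identical, Bergemann, Brooks, and Morris (2021) find the highest equilibrium prices. Many markets of interest, such as an incumbent facing an entrant, combine private data with unequal firms. To our knowledge, even the maximal profit of two such firms has not been determined.

We study this question in the model of sales of Varian (1980) and Narasimhan (1988). There are $n$ firms. The consumer is captive to firm $i$ with probability $a_i$, and with probability $c$ he is a shopper who buys at the lowest price. The firms observe arbitrarily correlated private signals and then set prices.

The difficulty is that asymmetry changes which incentive constraints matter. With identical firms, the highest prices are pinned down by one family of deviations, the *uniform price cuts*, in which a firm lowers all its prices above some level to that level. With unequal firms, a small firm may instead want to raise its price, and this constraint can bind.

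Our main result identifies everything that the remaining deviations add. First, total revenue from prices of at least $1/z$ must be concave in $z$. Second, no firm can earn more than half of the revenue in any range of prices below the monopoly price. Conversely, given any feasible outcome that has these two properties and survives uniform price cuts, we construct signals under which it is an equilibrium.

For any number of firms with positive captive bases, the result yields a linear program that approximates the set of attainable profits and whose solutions give exact equilibria. For two firms with $a_1\le a_2$, we obtain the whole set in closed form. The maximal industry profit is

$$\frac{a_2-a_1}{2}+\frac12\sqrt{(3a_1+a_2)(3a_1+a_2+4c)}.$$

The table compares this value with the benchmarks when $c=0.8$.

| $(a_1,a_2)$ | No data | Best public data | Best private data | Bound from uniform cuts |
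|---|---|---|---|---|
| $(0.10,\,0.10)$ | 0.200 | 0.360 | 0.600 | 0.600 |
| $(0.05,\,0.15)$ | 0.284 | 0.360 | 0.562 | 0.600 |
| $(0,\,0.20)$ | 0.360 | 0.360 | 0.512 | 0.600 |

We draw three implications. First, one equilibrium has stochastically higher prices than all others if and only if, for some $k\ge2$, the $k$ smallest captive bases sum to at most $2(k-1)$ times the smallest. Second, an asymmetric duopoly maximizes its profit only if the larger firm gives discounts to some of its captives. Third, asymmetry raises duopoly profit in the absence of data but lowers the profit that private data can sustain.

**Related Literature.** Our paper belongs to the literature on the limits of price discrimination that began with Bergemann, Brooks, and Morris (2015). The closest work is Bergemann, Brooks, and Morris (2021), who derive a tight upper bound on the sale price distribution for identical firms. They allow any distribution of the number of quotes, whereas our consumers obtain one quote or all of them. We take two ideas from their paper: the use of uniform price cuts, and the dispersion of losing prices above the winning price to deter deviations in both directions. We allow arbitrary captive bases and characterize all outcomes rather than the highest one. Āzacis and Vida (2015) study related signals in first-price auctions with binary values.

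A second strand studies public segmentation in duopolies with captive consumers (Armstrong and Vickers, 2019; Bergemann, Brooks, and Morris, 2020; Albrecht, 2020; Chen, Shi, and Zhang, 2025; Tekdir, 2026). Albrecht (2020) also allows the two firms to hold different data. Elliott, Galeotti, Koh, and Li (2022) determine when private signals let differentiated firms extract the entire surplus. They match the consumers that a firm loses with the customers that it serves at high prices, and Step 3 of our construction is a matching of this kind.

Finally, Baye, Kovenock, and de Vries (1992), Babaioff, Lucier, and Nisan (2013), and Armstrong and Vickers (2022) analyze asymmetric price competition without consumer data. Like Babaioff, Lucier, and Nisan, we work with inverse prices.

## 2 Model

There are $n\ge2$ firms with zero costs and a consumer who values one unit of their good at $1$. With probability $a_i\ge0$, the consumer is *captive* to firm $i$ and buys from it. With probability $c>0$, he is a *shopper* and buys from the cheapest firm, breaking ties uniformly. We label the firms so that $a_1\le\dots\le a_n$ and write $A_k=a_1+\dots+a_k$ and $A=A_n=1-c$.

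An *information structure* consists of a standard Borel signal space for each firm and a distribution of signal profiles for each type of consumer. Each firm observes its own signal, and the firms simultaneously choose prices in $[0,1]$. The solution concept is Bayes–Nash equilibrium, possibly in mixed strategies.

We call $z=1/p$ the *depth* of price $p$. Thus the monopoly price has depth $1$, and a shopper buys from the firm with the greatest depth. For $z\in[1,\infty)$, let $R_i(z)$ be firm $i$'s expected revenue from sales at depth at most $z$. An *outcome* is a nondecreasing, right-continuous function $R=(R_1,\dots,R_n):[1,\infty)\to\mathbb R^n_+$. Firm $i$'s profit is $\pi_i=R_i(\infty)$, and consumer surplus is $1-\sum_i\pi_i$. Define

$$\rho(z)=\sum_iR_i(z),\qquad I(z)=\int_1^z\rho(u)\,du,\qquad N(z)=z\rho(z)-I(z).$$

We treat $dR_i$ as a measure with an atom $R_i(1)$ at $1$. Firm $i$'s sales then have distribution $z\,dR_i(z)$, so an outcome determines who sells at each positive price and how often. Integration by parts shows that $N(z)$ is the probability that the sale price is at least $1/z$. With the remaining probability $1-N(\infty)$, the price is zero.

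An outcome or a profit vector is *implementable* if it arises in some equilibrium under some information structure. For example, full information implements $R\equiv a$: captives pay $1$ and shoppers pay $0$.

### 2.1 Discussion of Modeling Assumptions

**Private Data.** We do not restrict how signals are correlated. A signal can describe the consumer, the data held by rivals, or both. No data and public segmentation are special cases. The implementable set can be read either as a prediction that is robust to the firms' data or as the choice set of a platform that supplies the data.

**Captives and Shoppers.** With two firms, our model covers every distribution of consideration sets. With more firms, it excludes consumers who compare some firms but not all.

**Unit Demand.** Suppose instead that all consumers share a demand curve, that profit per consumer increases continuously and strictly up to the monopoly price, and that prices do not exceed that level. Following Armstrong and Vickers (2019), we can label each price by its profit per consumer. The game among the firms is then the one above.

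## 3 Outcome Set Characterization

We first recall the two known cases. We then characterize the implementable outcomes and derive the implementable profits from them.

### 3.1 Public Signals or Identical Firms

The following results serve only as benchmarks. Our proofs do not rely on them.

**Claim 1** (Public Signals; Bergemann, Brooks, and Morris, 2020; Albrecht, 2020). *If $n=2$ and both firms observe the same signal, the maximal industry profit is $A(1+c)$.*

**Claim 2** (Identical Firms; Bergemann, Brooks, and Morris, 2021). *If $a_1=\dots=a_n$, every implementable outcome satisfies $N(z)\le A+\min\{c,\ a_1(z^{n/(n-1)}-1)\}$, and one outcome attains this bound at every $z$.*

In the equilibrium behind Claim 2, all captives pay $1$ and every firm is indifferent to uniform price cuts. To see why this does not carry over to unequal firms, take $n=2$ and $a_1<a_2$. A firm with more captives has more to lose from a cut, so it tolerates losing more shoppers. If both firms are indifferent, the small firm must therefore win most of the shoppers who pay prices near $1$. The large firm then quotes such prices too rarely to discipline it, and the small firm prefers to raise its price.

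### 3.2 Private Signals and Unequal Firms

We can identify each firm's signal with a recommended price. The argument is the usual one (Bergemann and Morris, 2016), and we omit it.

**Claim 3** (Direct Recommendations). *A joint distribution of consumer types and prices, with the given type probabilities, arises in an equilibrium under some information structure if and only if no firm $i$ gains by replacing its price $p_i$ with $\varphi(p_i)$ for a Borel function $\varphi$.*

These incentive constraints have the following consequences. Proofs that do not appear in the text are in the Appendix.

**Proposition 1** (Outcome Properties). *Every implementable outcome satisfies the following conditions.*

- **(C)** *Concavity: $\rho$ is continuous and concave.*
- **(B)** *Balance: $R_i(t)-R_i(s)\le\frac12\big(\rho(t)-\rho(s)\big)$ for all $i$ and $1\le s<t$.*
- **(U)** *Uniform cuts: $N(z)\le zR_i(z)+\sum_{j\ne i}\min\{a_j,R_j(z)\}$ for all $i$ and $z\ge1$.*
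- **(F)** *Feasibility: $\pi_i\ge a_i$ for all $i$, and $N(\infty)\le1$.*

Condition (U) says that firm $i$ does not gain by cutting its high prices to $1/z$. The cut attracts every consumer who pays at least $1/z$, except for the rivals' captives. Such captives of firm $j$ have probability at most $a_j$. They also have probability at most $R_j(z)$, because firm $j$ could charge them the monopoly price.

Conditions (C) and (B) come from the conflict between upward and downward deviations. A firm that sells at a discount must expect a rival to be just above it, or it would raise its price. That rival must have enough sales of its own at nearby prices, or it would undercut. Each firm's discounted revenue therefore has to be matched by the revenue of its rivals, which is (B). The matching revenue is earned at higher prices, so revenue per unit of depth cannot rise with depth, which is (C).

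Our main result is that equilibrium imposes no other restriction.

**Proposition 2** (Implementable Outcomes). *An outcome is implementable if and only if it satisfies (C), (B), (U), and (F).*

*Proof.* Necessity is Proposition 1. For sufficiency, we construct recommendations that satisfy Claim 3.

By (C), $\rho$ is absolutely continuous on bounded intervals and has a nonincreasing density $r$ on $(1,\infty)$. By (B), each $R_i$ has a density $r_i$ there. We choose Borel versions such that $\sum_ir_i=r$ and $0\le r_i\le r/2$ everywhere. Condition (U) at $z=1$ gives $R_i(1)\le a_i$ for all $i$.

*Step 1: Sales.* Let $Q_i=\min\{a_i,R_i\}$, which has density $q_i=r_i\mathbf 1\{R_i<a_i\}$. Firm $i$ sells to its captives at depth $1$ with probability $R_i(1)$ and at depth $z>1$ with density $q_i(z)$. By (F), this accounts for all of its captives. In these events, the other firms are told to charge $1$, and their payoffs do not depend on their prices.

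Firm $i$ sells to shoppers at depth $z>1$ with density

$$w_i(z)=zr_i(z)-q_i(z)\ge(z-1)r_i(z).$$

These sales have total probability $N(\infty)-A\le c$. For the remaining shoppers, all firms are told to charge zero. Let $W_i(z)=\int_1^zw_i=zR_i(z)-\int_1^zR_i-Q_i(z)$. Condition (U) for firm $j$ can then be written as

$$\sum_{i\ne j}W_i(z)\le\int_1^zR_j(s)\,ds.\tag{1}$$

It remains to assign prices to the firms that lose a shopper.

*Step 2: Guards.* For $1<u<z$, choose numbers $h_{ij}(u,z)\ge0$ with $h_{ii}=0$ such that

$$\sum_jh_{ij}(u,z)=r_i(z),\qquad\sum_ih_{ij}(u,z)\le r_j(u).\tag{2}$$

By the supply–demand theorem (Gale, 1957), such numbers exist if the total of every set of rows is at most the total capacity of the columns available to those rows. A single row $i$ can use every column except $i$, and

$$r_i(z)\le r(z)/2\le r(u)/2\le r(u)-r_i(u).$$

Two or more rows can use every column, and $r(z)\le r(u)$. Hence (2) has a solution. We take the one of least Euclidean norm, which is measurable in $(u,z)$.

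Among the shoppers who buy from firm $i$ at depth $z$, select a part with density $h_{ij}(u,z)\,du\,dz$ and recommend depth $u$ to firm $j$. We call $j$ the *guard* of these sales. The selected parts have total density $(z-1)r_i(z)\le w_i(z)$, so they can be taken to be disjoint.

*Step 3: Other losing firms.* Fix a firm $j$ and define the measure

$$\kappa_j(du,ds)=dR_j(u)\,ds\quad\text{on }\{1\le u<s\}.$$

We give every shopper whom $j$ loses at a finite depth $z$ a label $(u,s)$, where $u$ is the depth recommended to $j$, so that

$$u<s\le z\quad\text{and the distribution of labels is at most }\kappa_j.\tag{3}$$

When $j$ is the guard, set $s=z$. These labels have density $\sum_ih_{ij}(u,s)\le r_j(u)$. Let $\kappa_j'\ge0$ be what remains of $\kappa_j$ after they are subtracted, and let $K_j(z)=\kappa'_j(s\le z)$. Let $L_j(z)$ be the probability that $j$ loses a shopper at depth at most $z$ without being the guard. Subtracting the guard events from both sides of (1) gives $L_j\le K_j$.

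Both $L_j$ and $K_j$ are continuous and vanish at $1$. For a shopper lost at depth $z$, set $s=\min\{s':K_j(s')\ge L_j(z)\}$. Then $s\le z$, and this quantile map carries $dL_j$ to a measure that is at most $dK_j$. Draw $u$ from the conditional distribution of $\kappa_j'$ given $s$, and recommend depth $u$ to firm $j$. This gives (3). We make these draws independently across the losing firms. Since $u<z$, the intended firm wins, and the resulting outcome is $R$.

*Step 4: Incentives.* A firm that is told to charge zero earns nothing at any price, and a deviation to zero also earns nothing. Suppose then that firm $j$, when recommended a finite depth $u$, chooses a finite depth $t=t(u)$. If it obeys, its sales are $u\,dR_j(u)$ and its revenue is $dR_j(u)$.

If $t>u$, the firm can gain only shoppers who were sold at depth at most $t$. By (3), their labels satisfy $u<s\le t$, so they add at most $(t-u)\,dR_j(u)$ to its sales. If $t<u$, the firm gains no one and loses every shopper whose guard has depth in $(t,u)$. By (2), this removes $(u-t)\,dR_j(u)$ from its sales.

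In both cases, its sales are at most $t\,dR_j(u)$ and its revenue is at most $dR_j(u)$. Integrating over $u$ shows that the deviation is not profitable. ∎

### 3.3 Implementable Profits

Proposition 2 replaces a distribution over price vectors with $n$ functions of one variable. For piecewise linear functions, condition (U) only has to be checked at the breakpoints (Lemma 1 in the Appendix). A finite program therefore produces exact equilibria of the game with continuous prices.

**Proposition 3** (Linear Program). *Suppose that $\gamma=\min\{a_1,c\}>0$, and let $\varepsilon\in(0,1)$. There is an explicit system of linear inequalities, with $O\big(\frac{n}{\varepsilon\gamma}\log\frac{2}{\varepsilon\gamma}\big)$ variables and constraints, that has the following properties.*

1. *Every solution yields an implementable profit vector.*
2. *Every implementable profit vector is within $2\varepsilon$, in each coordinate, of the profit vector of some solution.*

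In particular, we can maximize any weighted sum of profits and consumer surplus to any desired accuracy.

### 3.4 Two Firms

With two firms, (B) says that $R_2-R_1$ is constant. However unequal the firms are, they earn the same revenue in every range of discounted prices. Any difference in their profits is earned at the monopoly price. This observation leads to a closed form. Let $\Delta=a_2-a_1$.

**Proposition 4** (Two Firms). *Let $n=2$. A pair $(\pi_1,\pi_2)$, with $\delta=\pi_2-\pi_1$, is implementable if and only if $\pi_1\ge a_1$, $\pi_2\ge a_2$, and the following hold.*

1. *If $\delta\ge\Delta$, then $\pi_1^2\le(a_1+c)(a_2-\delta)$.*
2. *If $\delta<\Delta$ and $\delta(\pi_2-\Delta)>a_1\Delta$, then $\pi_1^2\le(a_1+c)(a_1+\delta-\delta^2/\Delta)$.*
3. *If $\delta<\Delta$ and $\delta(\pi_2-\Delta)\le a_1\Delta$, then $\pi_2^2\le(a_2+c)(a_1+\delta)$.*

The boundary of this set consists of parts of two lines, two parabolas, and an ellipse. The elliptical part is present only when the firms are unequal, and it then contains the point of maximal industry profit.

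**Corollary 1** (Maximal Industry Profit). *Let $n=2$ and $m=(3a_1+a_2)/4$. The implementable industry profits form the interval $[A,\Pi^*]$, where*

$$\Pi^*=\frac\Delta2+2\sqrt{m(m+c)}.$$

## 4 Implications

We now use the characterization to study the existence of highest prices, the treatment of captives, and the effect of asymmetry on the value of data.

### 4.1 The Existence of Highest Prices

With identical firms, a single equilibrium is the worst case for every increasing function of the sale price. To see how far this property extends, let $\overline W$ be the unique continuous solution of

$$\overline W(z)=\min_{2\le k\le n}\ \frac{1}{k-1}\left(A_k(z-1)+z\int_1^z\frac{\overline W(u)}{u^2}\,du\right).\tag{4}$$

On an interval where $k$ attains the minimum, $\overline W(z)+A_k/k$ is proportional to $z^{k/(k-1)}$. For identical firms, $\overline W$ is the function in Claim 2.

**Proposition 5** (Highest Prices). *Every implementable outcome satisfies $N(z)\le A+\min\{c,\overline W(z)\}$. Moreover, the following statements are equivalent.*

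1. *Some implementable outcome attains this bound at every $z$.*
2. *Some implementable sale price distribution first-order stochastically dominates all others.*
3. *$A_k\le2(k-1)a_1$ for some $k\ge2$.*

*If they hold and $a_2>0$, the maximal industry profit is $\sum_j\max\{a_j,(a_j+c)/Z\}$, where $\overline W(Z)=c$.*

With two firms, the condition requires exact symmetry, so any asymmetry rules out a highest distribution. With three firms, it holds if $a_1=a_2$ or $a_2+a_3\le3a_1$. What matters is that the smallest firm has enough rivals of similar size, whose sales can balance its own.

### 4.2 Discounts to Captive Consumers

Charging a captive less than his value looks wasteful, and it does not occur in the equilibrium behind Claim 2. In an asymmetric duopoly, it is necessary for maximal profit.

**Corollary 2** (Discounts). *Let $n=2$, $\Delta>0$, and $\ell=\sqrt{m/(m+c)}$. In every equilibrium with industry profit $\Pi^*$, the lowest sale price is $\ell$, and all captives of firm 1 pay $1$. The probability that the consumer is captive to firm 2 and pays less than $1$ is $\Delta(1-\ell)/2$.*

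These discounts give the large firm revenue at high interior prices. It can then quote those prices to shoppers without wanting to undercut, which in turn keeps the small firm from raising its price. In the last row of the table, about 38 percent of the captives receive a discount.

### 4.3 Asymmetry and the Value of Data

Consider a duopoly, fix $A>0$, and increase $\Delta$. Without data, industry profit is $a_2(1+c)/(a_2+c)$ (Narasimhan, 1988), which rises. Under the best public signal, it stays at $A(1+c)$. Under the best private signals, we have $m=A/2-\Delta/4$, and so

$$\frac{d\Pi^*}{d\Delta}=\frac12-\frac{2m+c}{4\sqrt{m(m+c)}}<0.$$

The effect of asymmetry on profit thus has a different sign in each of the three regimes. Private data nevertheless remain valuable. Since $m\ge A/4$, we have $\Pi^*\ge\sqrt{Ac}$, whereas public data yield at most $2A$. When captives are rare, the ratio of the two is arbitrarily large, even if one firm has no captives at all.

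## 5 Conclusion

We have characterized the equilibrium outcomes of the asymmetric model of sales across all information structures. Deviations other than uniform price cuts add only two restrictions, concavity and balance. Balance is what separates unequal firms from identical ones: it can rule out a highest price distribution and make discounts to captives profitable for the industry.

Two questions remain. With three or more firms that violate the condition of Proposition 5, Proposition 2 describes the maximal profit exactly, but we do not have a closed form for it. In addition, our construction lets any losing firm act as a guard. This is not possible when consumers compare only some of the firms, and we do not characterize such markets.

## Appendix: Proofs Omitted from the Main Text

**Proof of Proposition 1.** Fix an equilibrium. A shopper faces a tie at a positive lowest price with probability zero. Otherwise, a firm involved in such ties would gain by multiplying all its prices by $1-\varepsilon$ for a small $\varepsilon>0$.

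*Conditions (U) and (F).* Charging $1$ guarantees firm $i$ a profit of $a_i$, and $N(\infty)$ is a probability. This gives (F).

Let $Q_i(z)$ be the probability that a captive buys from firm $i$ at depth at most $z$, and let $W(z)$ be the probability that a shopper buys at depth at most $z$. Then $N=W+\sum_iQ_i$. Firm $i$ can replace all depths up to $z$ with depth $1$, so $Q_i(z)\le\min\{a_i,R_i(z)\}$. It can also replace them with a depth slightly greater than $z$, which in the limit gives

$$Q_i(z)+W(z)\le zR_i(z).\tag{5}$$

These inequalities imply (U).

*Conditions (C) and (B).* Fix $1\le s<t$. Let $x_i$ be the probability that firm $i$ sells to a shopper at a depth in $(s,t]$ while some rival's depth exceeds $s$. Suppose that firm $i$ replaces all depths in $(s,t]$ with a depth slightly greater than $s$. It keeps every sale in this range that is not counted in $x_i$. In the limit, its incentive constraint gives

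$$\int_{(s,t]}z\,dR_i-x_i\le s\int_{(s,t]}dR_i,\qquad\text{that is,}\qquad x_i\ge\int_{(s,t]}(z-s)\,dR_i.$$

Let $y_j$ be the probability that firm $j$ quotes a depth in $(s,t]$ and loses a shopper to a depth of at most $t$. Suppose that firm $j$ replaces all depths in $(s,t]$ with a depth slightly greater than $t$. It keeps its own sales and wins these shoppers, so

$$y_j\le\int_{(s,t]}(t-z)\,dR_j.$$

Every event counted in $x_i$ is counted in $y_j$ for some $j\ne i$, and the events for different $i$ are disjoint. Hence $x_i\le\sum_{j\ne i}y_j$ and $\sum_ix_i\le\sum_jy_j$, which give

$$\int_{(s,t]}(z-s)\,dR_i\le\sum_{j\ne i}\int_{(s,t]}(t-z)\,dR_j,\qquad\int_{(s,t]}(2z-s-t)\,d\rho\le0.\tag{6}$$

After integration by parts, the second inequality reads

$$\frac{\rho(s)+\rho(t)}2\le\frac1{t-s}\int_s^t\rho(z)\,dz.\tag{7}$$

Letting $s\uparrow t$ shows that $\rho$ has no jump at $t$, so $\rho$ is continuous. If $\rho$ fell strictly below one of its chords, (7) would fail on a maximal interval on which it does so. This proves (C).

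It follows that $\rho$, and hence each $R_i$, is locally absolutely continuous. Let $s$ be a Lebesgue point of all the densities $r_j$. Dividing the first inequality in (6) by $(t-s)^2/2$ and letting $t\downarrow s$ gives $r_i(s)\le\sum_{j\ne i}r_j(s)$. Integrating this inequality gives (B). ∎

In the remaining proofs, we often write (U) as $\sigma_i\ge0$, where

$$\sigma_i(z)=I(z)-\sum_{j\ne i}\Big((z-1)R_j(z)+\big(R_j(z)-a_j\big)^+\Big).$$

We also use the identity $N(\infty)=\rho(\infty)+\int_1^\infty(\rho(\infty)-\rho(z))\,dz$.

**Lemma 1.** *Let $R$ be a continuous outcome that satisfies (B), is affine between consecutive points of $1=z_0<\dots<z_T$, and is constant after $z_T$. If (U) holds at these points, it holds everywhere.*

*Proof.* Between consecutive points, $I(z)-(z-1)\sum_{j\ne i}R_j(z)$ has second derivative $r-2\sum_{j\ne i}r_j=2r_i-r\le0$. Each term $-(R_j-a_j)^+$ is also concave there. So $\sigma_i$ is concave on each cell and is nonnegative whenever it is nonnegative at the endpoints. After $z_T$, it has slope $R_i\ge0$. ∎

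**Proof of Proposition 3.** Let $\eta=\varepsilon\gamma/2$, $z_0=1$, and $z_t=1+\eta(1+\eta)^{t-1}$ for $t\ge1$. Let $T$ be the first index with $z_T\ge1/\eta$, so that $T=O(\eta^{-1}\log\eta^{-1})$. The variables are the vectors $R(z_t)\ge0$. They define a path by linear interpolation, with $R$ constant after $z_T$.

We impose monotonicity and (B) on each cell, (U) at each grid point, and (F). These constraints are linear once each $\min\{a_j,R_j(z_t)\}$ is replaced with a variable bounded above by both terms. The profit vector of a solution is $R(z_T)$.

*Part 1.* Given a solution, keep only the grid points at which $\rho$ touches its concave envelope on $[1,z_T]$, and interpolate $R$ linearly between them. The new path satisfies (C) and (B) and has the same profits. Its total $\rho$ is weakly higher, so $I$ is weakly higher and $N(\infty)$ is weakly lower. Thus (F) holds, and (U) holds at the retained points. By Lemma 1 and Proposition 2, the new path is implementable.

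*Part 2.* Let $R$ be implementable with profits $\pi$, and note that $\rho\le1$. Let $\hat R$ be the path with $\hat R(z_0)=R(z_1)$ and $\hat R(z_t)=R(z_t)$ for $t\ge1$. On the first cell, $\hat\rho\ge\rho$. Cell $t\ge2$ has width $\eta(z_{t-1}-1)$, so the integral of $\rho-\hat\rho$ over it is at most $\eta(z_{t-1}-1)(\rho(z_t)-\rho(z_{t-1}))$. Summing over cells, and using $\rho\le1$ and $\int z\,d\rho\le1$, we obtain

$$\hat\sigma_i(z_t)\ge-\eta(z_t-1)\quad\text{for }t\ge1,\qquad\hat N(\infty)\le1+\eta.$$

Define $\tilde R_j=(1-\varepsilon)\hat R_j+\varepsilon a_j-\eta$, which is nonnegative, nondecreasing, and satisfies (B). The slack $\sigma_i$ is concave in the path and equals $a_i(z-1)$ for the constant path $a$. Subtracting $\eta$ from every coordinate lowers it by at most $\eta(z-1)$. Hence, for $t\ge1$,

$$\tilde\sigma_i(z_t)\ge(\varepsilon\gamma-2\eta)(z_t-1)=0.$$

Condition (U) at $z_1$ gives $R_j(z_1)\le a_j+I(z_1)\le a_j+\eta$. Therefore $\tilde R(z_0)\le a$, which is (U) at $z_0$. Moreover, $\tilde N(\infty)\le1-\varepsilon c+\eta-n\eta$.

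Finally, add the constant $d_j=(a_j-\tilde R_j(z_T))^+$ to each $\tilde R_j$. A coordinate that is raised remains at most $a_j$, so no slack falls. Revenue at depths beyond $z_T$ is at most $1/z_T\le\eta$ in total, so $\sum_jd_j\le(n+1)\eta$. The resulting path has $N(\infty)\le1-\varepsilon c+2\eta\le1$ and solves the system. Its $j$th profit lies in $[\pi_j-\varepsilon-2\eta,\ \pi_j]$, and $2\eta\le\varepsilon$. ∎

**Proof of Proposition 4.** *Step 1.* Fix $\pi_1\ge a_1$ and $\pi_2\ge a_2$. Conditions (B) and (C) say that $R_1=X$ and $R_2=X+\delta$ for a continuous, concave, nondecreasing function $X$. Condition (U) says that $(z-1)R_j\le I$ and $zR_j-a_j\le I$ for $j=1,2$.

The first of these inequalities always holds. Indeed, $M=X-X(1)$ is concave and vanishes at $1$, so $(z-1)M(z)\le2\int_1^zM$, and both $R_j(1)$ are nonnegative. The second inequality, for both $j$, is

$$zX(z)-2\int_1^zX\le\min\{a_1+\delta(z-1),\ a_2-\delta\}.\tag{8}$$

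At $z=1$, (8) and $R(1)\ge0$ require $-a_1\le\delta\le a_2$. The inequalities in the proposition imply the same bounds, so we assume them.

Let $b=a_1+\delta-\delta^2/\Delta$ when $0<\delta<\Delta$. Substitution shows that (8) holds with equality for

$$\overline X(z)=\begin{cases}(a_2-\delta)z&\text{if }\delta\ge\Delta,\\ \min\{(a_1+\delta)z-\delta,\ bz\}&\text{if }0<\delta<\Delta,\\ (a_1+\delta)z-\delta&\text{if }\delta\le0\text{ and }\delta<\Delta.\end{cases}$$

In the second line, the kink is at $\tau=\Delta/\delta$. The function $\overline X$ is concave and nondecreasing, and $\max\{0,-\delta\}\le\overline X(1)\le a_1$.

*Step 2.* By Gronwall's inequality, every solution of (8) satisfies $X\le\overline X$. An outcome with profits $(\pi_1,\pi_2)$ therefore has

$$N(\infty)=2\pi_1+\delta+2\int_1^\infty(\pi_1-X)\ \ge\ 2\pi_1+\delta+2\int_1^\infty(\pi_1-\overline X)^+=:N^*.\tag{9}$$

Conversely, suppose that $N^*\le1$ and take $X=\min\{\pi_1,\overline X\}$. Then $X$ reaches $\pi_1$ and attains $N^*$. After it reaches $\pi_1$, the left side of (8) has slope $-\pi_1\le\min\{\delta,0\}$, so (8) continues to hold. By Proposition 2, the pair is implementable if and only if $N^*\le1$.

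*Step 3.* We compute $N^*$, with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. In case 1 of the proposition,

$$N^*=\frac{\pi_1^2}{a_2-\delta}+a_2.$$

Now let $\delta<\Delta$. Since $\pi_2\ge\Delta$, the inequality $\delta(\pi_2-\Delta)>a_1\Delta$ holds exactly when $\delta>0$ and $\pi_1>\overline X(\tau)$. In case 3, therefore, only the first linear piece of $\overline X$ matters, and

$$N^*=2\pi_1+\delta+\frac{(\pi_1-a_1)^2}{a_1+\delta}=\frac{\pi_2^2}{a_1+\delta}+a_1.$$

In case 2, $\overline X$ reaches $\pi_1$ after the kink, and

$$N^*=2\pi_1+\delta+\frac{(\pi_1-b)^2}{b}+(b-a_1)(\tau-1)=\frac{\pi_1^2}{b}+a_2.$$

Since $a_1+a_2+c=1$, the condition $N^*\le1$ is the stated inequality in each case. ∎

**Proof of Corollaries 1 and 2.** The set of implementable profits is convex, because the firms can observe a public lottery over information structures. Full information attains the minimal industry profit $A$. If $\Delta=0$, convexity and symmetry allow us to set $\delta=0$, and Proposition 4 gives the maximum $2\sqrt{a_1(a_1+c)}=\Pi^*$.

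Let $\Delta>0$. The inequality in case 2 describes the ellipse

$$\frac{\pi_1^2}{a_1+c}+\frac{(\delta-\Delta/2)^2}{\Delta}\le m.$$

By the Cauchy–Schwarz inequality, industry profit $2\pi_1+\delta$ is at most $\Pi^*$ on this ellipse. Equality holds only at $\pi_1=\ell(a_1+c)$ and $\delta=\Delta(1+\ell)/2$.

At this point, $0<\delta<\Delta$, $b=\ell\pi_1$, and $\tau=2/(1+\ell)<1/\ell$. Hence $\pi_1>b\tau=\overline X(\tau)\ge a_1$ and $\pi_2>(a_1+\delta)\tau\ge a_2$. The point thus lies in the interior of the region covered by case 2. It is a strict local maximizer of a linear function on a convex set, and so it is the unique global maximizer. This proves Corollary 1.

At the maximizer, $N^*=1$. Then (9) forces $X=\min\{\pi_1,\overline X\}$ and $N(\infty)=1$. The greatest depth at which a sale occurs is $\pi_1/b=1/\ell$. Also, $R_1(1)=a_1$ and $R_2(1)=a_1+\delta=a_2-\Delta(1-\ell)/2$. Only captives pay $1$, because a shopper who did so would face a tie. This proves Corollary 2. ∎

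**Proof of Proposition 5.** Let $Y(z)=\int_1^z\overline W(u)u^{-2}\,du$. Equation (4) is a differential equation for $Y$ whose right side is Lipschitz and nondecreasing in $Y$. It therefore has a unique solution, and $\overline W$ is nonnegative and nondecreasing.

*Step 1: The bound.* Fix an equilibrium, and let $S_j(z)$ be firm $j$'s revenue from shoppers at depths up to $z$. Since $R_j\le Q_j+S_j$ and $Q_j\le a_j$, inequality (5) gives $W\le(z-1)a_j+zS_j$. We sum over $j\le k$ and use $z\sum_{j=1}^nS_j=W+z\int_1^zW(u)u^{-2}du$ to obtain

$$(k-1)W(z)\le A_k(z-1)+z\int_1^zW(u)u^{-2}\,du.$$

The comparison theorem for differential inequalities gives $W\le\overline W$. The bound follows because $N\le A+W$ and $W\le c$.

*Step 2: Statement 3 implies statement 1.* If $a_2=0$, then $\overline W\equiv0$ and full information attains the bound. Let $a_2>0$. For $z>1$, define $\omega=\overline W/(z-1)$ and $\mu=zY/(z-1)$. Equation (4) becomes $\omega=\min_k(A_k+\mu)/(k-1)$.

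The function $\mu$ is a weighted average of $\overline W$ over $[1,z]$, with weights $u^{-2}$. So $\mu$ and $\omega$ are nondecreasing. Moreover, $\omega\ge a_2$, so there is a $Z$ with $\overline W(Z)=c$. We can rewrite (4) as

$$\omega+\mu=\max_{k\ge2}(k\omega-A_k)=\sum_j(\omega-a_j)^+.\tag{10}$$

The optimum is attained at $k(z)=\#\{j:a_j\le\omega(z)\}\ge2$, which is a nondecreasing step function.

For $z\le Z$, define

$$R_j(z)=\max\Big\{a_j,\ \frac{a_j+\overline W(z)}{z}\Big\}=a_j+\Big(1-\frac1z\Big)(\omega(z)-a_j)^+,$$

and keep $R$ constant after $Z$. This function is continuous and nondecreasing. By (10), $\rho=A+\overline W/z+Y$ on $[1,Z]$. Hence $r=\overline W'/z$ there, and $N=A+\min\{c,\overline W\}$. Conditions (U) and (F) follow directly.

On an interval where $k(z)=k$, differentiating (4) gives

$$(k-1)z\overline W'=A_k+k\overline W.$$

Thus $r$ is proportional to $z^{k/(k-1)-2}$ and is nonincreasing. Where $k(z)$ changes, $\overline W'$ can only jump down, because $\overline W$ is a minimum of continuously differentiable functions. This proves (C).

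We have $r_j=(\overline W'-R_j)/z$ for $j\le k$ and $r_j=0$ otherwise, so $r_1$ is the largest density. Condition (B) is therefore $\overline W'\le2R_1$, or

$$z\overline W'-2(a_1+\overline W)=\frac{A_k-(k-2)\overline W}{k-1}-2a_1\le0.$$

This expression is nonincreasing on each interval and can only jump down between intervals. As $z\downarrow1$, it tends to $\min_kA_k/(k-1)-2a_1$, which is nonpositive by statement 3.

By Proposition 2, $R$ is implementable. It attains the bound, and its profits at $Z$ give the formula in the proposition. Statement 1 implies statement 2 by Step 1.

*Step 3: Statement 2 implies statement 3.* Suppose that an outcome $R$ has a dominant price distribution. It dominates full information, so $\rho(1)\ge A$ and hence $R(1)=a$. Firm 1 sells at depths in $(1,z]$ with probability $zR_1-\int_1^zR_1-a_1$. By (B), this probability is at most $(N-A)/2$. By (U), $N-A\le zR_1-a_1$. Combining the two inequalities gives

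$$N(1+\varepsilon)\le A+2\int_1^{1+\varepsilon}R_1=A+2a_1\varepsilon+o(\varepsilon).\tag{11}$$

Now suppose that statement 3 fails. Then $a_2>a_1$, and $\sum_{j=2}^k(2a_1-a_j)<a_1$ for every $k\ge2$. We can therefore choose $v_2,\dots,v_n\ge0$ with $\sum_{j\ge2}v_j=a_1$ and $a_j+v_j>2a_1$ for all $j\ge2$. (If $a_1=0$, take $v_j=0$.) Fix $\lambda>0$ such that $a_j+v_j>2a_1+\lambda$ for all $j\ge2$.

For small $\varepsilon>0$, define an outcome $R^\varepsilon$ that is affine on $[1,1+\varepsilon]$ and constant afterward. It starts at $a$, except that its $n$th coordinate starts at $a_n-\lambda\varepsilon$. Its slopes are $a_1+\lambda$ for firm 1, $v_j$ for $1<j<n$, and $v_n+\lambda$ for firm $n$. This outcome satisfies (C) and (B), it has $R^\varepsilon(1+\varepsilon)\ge a$, and

$$N^\varepsilon(1+\varepsilon)=A+(2a_1+\lambda)\varepsilon+(a_1+\lambda)\varepsilon^2.$$

So (F) holds for small $\varepsilon$. Condition (U) holds at $z=1$ because $R^\varepsilon(1)\le a$. At $z=1+\varepsilon$, it reads $N^\varepsilon-A\le(1+\varepsilon)R_i^\varepsilon-a_i$. This is an equality for $i=1$. For $i\ge2$, the right side is at least $(a_i+v_i)\varepsilon$, so the inequality holds for small $\varepsilon$.

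By Lemma 1 and Proposition 2, $R^\varepsilon$ is implementable. For small $\varepsilon$, (11) gives $N^\varepsilon(1+\varepsilon)>N(1+\varepsilon)$, which contradicts the dominance of $R$. ∎
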